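# THE SPECTRUM OF SEQUENTIAL PÓLYA URN CHAINS FROM TWO ONE-BALL IDENTITIES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Khare and Zhou that diagonalizes the Pólya level, down-up and up-down chains and computes their chi-square distance to stationarity. Deleting one ball, or making one Pólya draw, multiplies the mean of a rescaled Hahn polynomial by a constant. The eigenvalues, orthogonality, reversibility and Griffiths' kernel formula all follow from these two identities. The convergence rates for the Moran model, Hubbell's local community process and the Dirichlet-multinomial Gibbs sampler are obtained together.

**1. Introduction.** Many Markov chains in genetics, ecology and statistics renew a population of fixed size by discarding some members and copying others. For such a chain one wants to know how many steps bring it close to equilibrium. Sharp answers are possible when the chain can be diagonalized.

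Hubbell's local community [6] is an example. At each step one of $N$ individuals dies, and its place goes either to an immigrant or to the offspring of a survivor. Khare and Zhou [9] placed this process, the Moran model and the Dirichlet-multinomial Gibbs sampler among three families of urn chains. Their Theorem 4.5 gives the eigenvalues and eigenfunctions of all three families, together with an exact formula for the chi-square distance. Their Propositions 4.7, 4.10 and 4.12 turn it into convergence rates.

The proof in [9] combines detailed balance for each family, a computation of joint factorial moments, and a criterion for a reversible kernel to have polynomial eigenfunctions. It also imports two substantial results. One is the orthogonality of the multivariate Hahn polynomials [7, 8]. The other is Griffiths' formula for their kernel polynomials, which has since been derived through Jacobi polynomials on the simplex by Griffiths and Spanò [5] and by Xu [14].

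We replace these five ingredients by one. Let $\mathbf x$ be the vector of color counts, let $\alpha_i$ be the initial weights of the urn, and let $\theta=\sum_i\alpha_i$. After rescaling, a Hahn polynomial $q$ of degree $n$ satisfies

$$\sum_i x_i\,q(\mathbf x-\mathbf e_i)=(|\mathbf x|-n)\,q(\mathbf x),\qquad \sum_i(\alpha_i+x_i)\,q(\mathbf x+\mathbf e_i)=(\theta+|\mathbf x|+n)\,q(\mathbf x).$$

The proof is one telescoping sum and an induction on the number of colors. Every chain in question is built from these two moves, so the eigenvalues can be computed before anything is known about stationarity. Orthogonality holds because each move is the time reversal of the other. The chi-square formula and the kernel formula then both come from Parseval's identity.

Raising and lowering operators are an established tool for Hahn polynomials, and we do not claim the two identities as new. See Rosengren [11] for the representation theory and Scarabotti [13] for the construction by splitting the variables, which is the closest precedent for Section 3.1. Sasaki [12] obtains the polynomials from second-order difference operators. Fulman [3], Petrov [10], and Féray and Rivera-Lopez [2] find spectra of one-step up-down chains from commutation relations, and Corujo [1] treats the continuous-time Moran model. The idea of expanding the function $\xi_m$ below in kernel polynomials and then inverting is due to Griffiths [4, 5]. Our contribution is the direct route from the two identities to the whole theorem, including a recursion that handles the level chain for every batch size. No result from these papers is used in the proofs.

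Section 2 fixes notation. Section 3 proves the two identities and draws their consequences. Section 4 proves the main theorem and the convergence rates.

## 2. Background.

2.1. *Urns and distance to stationarity.* Write

$$a_{(k)}=a(a+1)\cdots(a+k-1),\qquad a_{[k]}=a(a-1)\cdots(a-k+1),$$

with empty products equal to 1. For a vector $\mathbf x$, let $|\mathbf x|$ be the sum of its coordinates and let $\mathbf x^j=(x_j,x_{j+1},\ldots)$ be its tail.

Fix $d\ge2$ and $\alpha_1,\ldots,\alpha_d>0$, and put $\theta=|\boldsymbol\alpha|$. A point of $\mathcal X_N=\{\mathbf x\in\mathbb N_0^d:|\mathbf x|=N\}$ describes an urn with $x_i$ balls of color $i$. A *deletion* removes a uniformly chosen ball. A *Pólya draw* adds a ball, which has color $i$ with probability $(\alpha_i+x_i)/(\theta+|\mathbf x|)$.

Starting from $\mathbf x\in\mathcal X_N$, a given sequence of $s$ colors with composition $\mathbf z$ is drawn with probability

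$$\prod_i(\alpha_i+x_i)_{(z_i)}\Big/(\theta+N)_{(s)}.\tag{2.1}$$

Successive draws are therefore exchangeable. Making $N$ draws from the empty urn gives the Dirichlet-multinomial distribution

$$\pi_N(\mathbf x)=\binom N{\mathbf x}\frac{\prod_i(\alpha_i)_{(x_i)}}{\theta_{(N)}}.$$

We write $\langle\cdot,\cdot\rangle_N$ and $\|\cdot\|_N$ for the inner product and norm of $l^2(\pi_N)$. For a Markov kernel $K$ on $\mathcal X_N$, the chi-square distance from $\pi_N$ after $l$ steps is

$$\chi^2_{\mathbf x}(l)=\sum_{\mathbf z}\frac{[K^l(\mathbf x,\mathbf z)-\pi_N(\mathbf z)]^2}{\pi_N(\mathbf z)}=\sum_{\mathbf z}\frac{K^l(\mathbf x,\mathbf z)^2}{\pi_N(\mathbf z)}-1.$$

2.2. *Hahn polynomials.* For $a,b>0$ define

$$P_n(u,v;a,b)=\sum_{j=0}^n c_j\,u_{[j]}(u+v-j)_{[n-j]},\qquad c_j=(-1)^j\binom nj\frac{(a+b+n-1)_{(j)}}{a_{(j)}}.$$

This is the classical Hahn polynomial with its denominator cleared. Indeed, for $t=u+v$,

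$$P_n(u,v;a,b)=t_{[n]}\;{}_3F_2(-n,\,n+a+b-1,\,-u;\;a,\,-t;\;1).$$

For $\mathbf n\in\mathbb N_0^{d-1}$, with the convention $|\mathbf n^d|=0$, set

$$q_{\mathbf n}(\mathbf x)=\prod_{j=1}^{d-1}P_{n_j}\bigl(x_j,\ |\mathbf x^{j+1}|-|\mathbf n^{j+1}|;\ \alpha_j,\ |\boldsymbol\alpha^{j+1}|+2|\mathbf n^{j+1}|\bigr).\tag{2.2}$$

For $|\mathbf n|\le N$, the *multivariate Hahn polynomial* on $\mathcal X_N$ is $Q_{\mathbf n}=q_{\mathbf n}/N_{[|\mathbf n|]}$. Since $(-t)_{(n)}=(-1)^nt_{[n]}$, this is exactly the polynomial (2.6) of [9]. We work with $q_{\mathbf n}$ because it is a single polynomial for all urn sizes. From $P_n(0,v;a,b)=v_{[n]}$ we get $Q_{\mathbf n}(N\mathbf e_d)=1$.

The *kernel polynomials* on $\mathcal X_N$ are

$$h_n(\mathbf x,\mathbf y)=\sum_{|\mathbf n|=n}\frac{q_{\mathbf n}(\mathbf x)q_{\mathbf n}(\mathbf y)}{\|q_{\mathbf n}\|_N^2},\qquad 0\le n\le N.$$

In particular, $h_0=1$.

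## 3. Hahn polynomials under one-ball moves.

3.1. *The two identities.* Put

$$Df(\mathbf x)=\sum_i x_if(\mathbf x-\mathbf e_i),\qquad Uf(\mathbf x)=\sum_i(\alpha_i+x_i)f(\mathbf x+\mathbf e_i).$$

Say that a polynomial $f$ has *grade* $n$ for the weights $\boldsymbol\alpha$ if

$$Df=(|\mathbf x|-n)f,\qquad Uf=(\theta+|\mathbf x|+n)f.\tag{3.1}$$

Thus, in an urn of size $M$, a deletion multiplies the mean of $f$ by $(M-n)/M$, and a Pólya draw multiplies it by $(\theta+M+n)/(\theta+M)$.

PROPOSITION 3.1. *The polynomial $q_{\mathbf n}$ has grade $|\mathbf n|$.*

PROOF. *Two colors.* We show that $P_n(u,v;a,b)$ has grade $n$ for the weights $(a,b)$. Put $t=u+v$, $\sigma=a+b$ and

$$B_j=u_{[j]}(t-j)_{[n-j]},\qquad G_j=u_{[j]}(t-j)_{[n-1-j]},$$

with $G_{-1}=G_n=0$. Since $u(u-1)_{[j]}+v\,u_{[j]}=(t-j)u_{[j]}$, we have $DB_j=(t-n)B_j$ for every $j$. This gives the first identity.

For the second, $(u+1)_{[j]}=u_{[j]}+ju_{[j-1]}$ yields

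$$UB_j=(t+1-j)_{[n-j]}\bigl[(\sigma+t+j)u_{[j]}+j(a+j-1)u_{[j-1]}\bigr].$$

Using $(t+1-j)(\sigma+t+j)=(t+1-n)(\sigma+t+n)+(n-j)(\sigma+n+j-1)$, we can rewrite this as

$$UB_j=(\sigma+t+n)B_j+(n-j)(\sigma+n+j-1)G_j+j(a+j-1)G_{j-1}.$$

Multiply by $c_j$ and sum. The terms in $G_j$ cancel, because

$$c_j(n-j)(\sigma+n+j-1)+c_{j+1}(j+1)(a+j)=0.$$

*More colors.* By (2.2), $q_{\mathbf n}=P_{n_1}(u,v;a,b)\,g(\mathbf x^2)$, where

$$m=|\mathbf n^2|,\quad u=x_1,\quad v=|\mathbf x^2|-m,\quad a=\alpha_1,\quad b=|\boldsymbol\alpha^2|+2m.$$

By induction, $g$ has grade $m$ for the weights $\boldsymbol\alpha^2$. In the present notation this says $Dg=vg$ and $Ug=(b+v)g$. Hence

$$\begin{aligned}
Dq_{\mathbf n}&=\bigl[uP_{n_1}(u-1,v)+vP_{n_1}(u,v-1)\bigr]g=(u+v-n_1)q_{\mathbf n},\\
Uq_{\mathbf n}&=\bigl[(a+u)P_{n_1}(u+1,v)+(b+v)P_{n_1}(u,v+1)\bigr]g=(a+b+u+v+n_1)q_{\mathbf n},
\end{aligned}$$

by the two-color case. These are the identities (3.1) with $n=|\mathbf n|$. □

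3.2. *Moving several balls.* Fix $\mathbf x\in\mathcal X_N$. Let $\mathbf Y_r$ be the composition of a uniformly chosen set of $r$ of the $N$ balls. Independently, let $\mathbf Z_s$ be the composition of the balls added by $s$ Pólya draws from the whole urn $\mathbf x$.

LEMMA 3.2. *If $f$ has grade $n$, then for all $s\ge0$,*

$$\mathbf Ef(\mathbf x+\mathbf Z_s)=\frac{(\theta+N+s)_{(n)}}{(\theta+N)_{(n)}}f(\mathbf x).\tag{3.2}$$

*If also $n\le N$ and $0\le r\le N$, then*

$$\mathbf Ef(\mathbf Y_r+\mathbf Z_s)=f(\mathbf x)\sum_{k=0}^n\binom nk\frac{r_{[n-k]}\,s_{[k]}}{N_{[n-k]}(\theta+N)_{(k)}}.\tag{3.3}$$

*In particular,*

$$\mathbf Ef(\mathbf Y_r)=\frac{r_{[n]}}{N_{[n]}}f(\mathbf x),\qquad \mathbf Ef(\mathbf Z_s)=\frac{s_{[n]}}{(\theta+N)_{(n)}}f(\mathbf x).\tag{3.4}$$

PROOF. Multiplying the factors $(\theta+M+n)/(\theta+M)$ over $N\le M<N+s$ gives (3.2).

Let $F(r,s)$ be the left side of (3.3). The quantity $Df(\mathbf Y_r+\mathbf Z_s)$ is the sum of $f$ over the $r+s$ ways to leave out one ball. Leaving out a random old ball gives the law of $\mathbf Y_{r-1}+\mathbf Z_s$. By exchangeability, leaving out a new ball gives the law of $\mathbf Y_r+\mathbf Z_{s-1}$. So (3.1) implies

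$$rF(r-1,s)+sF(r,s-1)=(r+s-n)F(r,s),$$

where the second term is absent if $s=0$. This recursion determines $F(r-1,\cdot)$ from $F(r,\cdot)$. Each product $r_{[n-k]}s_{[k]}$ satisfies it, and hence so does the right side of (3.3).

It therefore suffices to check $r=N$. With $w=\theta+N$, Vandermonde's identity gives

$$(w+s)_{(n)}=(s+w+n-1)_{[n]}=\sum_k\binom nk s_{[k]}(w+n-1)_{[n-k]}=w_{(n)}\sum_k\binom nk\frac{s_{[k]}}{w_{(k)}}.$$

So the case $r=N$ is (3.2). □

3.3. *Orthogonality and kernel polynomials.*

LEMMA 3.3. *For every $N\ge0$, the $q_{\mathbf n}$ with $|\mathbf n|\le N$ form an orthogonal basis of $l^2(\pi_N)$. For $|\mathbf n|=n$, the ratio $\|q_{\mathbf n}\|_M^2/[M_{[n]}(\theta+M)_{(n)}]$ is the same for all $M\ge n$.*

PROOF. For $\mathbf x\in\mathcal X_M$, the formula for $\pi_M$ gives

$$\pi_M(\mathbf x)\frac{\alpha_i+x_i}{\theta+M}=\pi_{M+1}(\mathbf x+\mathbf e_i)\frac{x_i+1}{M+1}.$$

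Let $f$ and $g$ have grades $n$ and $n'$. Multiply by $f(\mathbf x+\mathbf e_i)g(\mathbf x)$ and sum over $\mathbf x$ and $i$. By (3.1),

$$\frac{\theta+M+n}{\theta+M}\langle f,g\rangle_M=\frac{M+1-n'}{M+1}\langle f,g\rangle_{M+1}.\tag{3.5}$$

Taking $f=g=q_{\mathbf n}$ proves the assertion about norms.

Equation (3.5) also holds with $n$ and $n'$ exchanged. Eliminating $\langle f,g\rangle_{M+1}$ between the two versions gives

$$(n-n')(\theta+n+n'-1)\langle f,g\rangle_M=0.$$

So polynomials of different grades are orthogonal at every urn size.

If $\mathbf n\ne\mathbf n'$, choose $j$ with $|\mathbf n^j|\ne|\mathbf n'^j|$, and condition $\pi_N$ on $x_1,\ldots,x_{j-1}$. The first $j-1$ factors of (2.2) become constants, and $\mathbf x^j$ is Dirichlet-multinomial with weights $\boldsymbol\alpha^j$. By Proposition 3.1, the remaining parts of $q_{\mathbf n}$ and $q_{\mathbf n'}$ have the different grades $|\mathbf n^j|$ and $|\mathbf n'^j|$ for these weights. Hence $\langle q_{\mathbf n},q_{\mathbf n'}\rangle_N=0$.

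Finally, the $q_{\mathbf n}$ with $|\mathbf n|\le N$ do not vanish at $N\mathbf e_d$, and there are exactly $|\mathcal X_N|$ of them. □

For $n\le N$, the same count shows that the $q_{\mathbf n}$ with $|\mathbf n|\le n$ span the polynomials of degree at most $n$ in $x_1,\ldots,x_{d-1}$ on $\mathcal X_N$. Thus $h_n$ is the degree-$n$ kernel polynomial of $\pi_N$ in the usual sense.

Now let $m\le N$. Suppose that $\nu_{\mathbf x}$, $\mathbf x\in\mathcal X_N$, are probability measures on $\mathcal X_m$ such that $q_{\mathbf n}$ has mean $\lambda_{|\mathbf n|}q_{\mathbf n}(\mathbf x)$ under $\nu_{\mathbf x}$ whenever $|\mathbf n|\le m$. These means are the inner products of the density $\nu_{\mathbf x}/\pi_m$ with the basis of Lemma 3.3. Parseval's identity in $l^2(\pi_m)$, with the norm ratio in that lemma, therefore gives

$$\sum_{\mathbf z\in\mathcal X_m}\frac{\nu_{\mathbf x}(\mathbf z)\nu_{\mathbf y}(\mathbf z)}{\pi_m(\mathbf z)}=\sum_{k=0}^m\lambda_k^2\,\frac{N_{[k]}(\theta+N)_{(k)}}{m_{[k]}(\theta+m)_{(k)}}\,h_k(\mathbf x,\mathbf y).\tag{3.6}$$

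PROPOSITION 3.4 (Griffiths' formula). *For $1\le n\le N$ and $\mathbf x,\mathbf y\in\mathcal X_N$,*

$$h_n(\mathbf x,\mathbf y)=(\theta+2n-1)\frac{(\theta+N)_{(n)}}{N_{[n]}}\sum_{m=0}^n(-1)^{n-m}\frac{(\theta+m)_{(n-1)}}{m!\,(n-m)!}\,\xi_m(\mathbf x,\mathbf y),\tag{3.7}$$

*where*

$$\xi_m(\mathbf x,\mathbf y)=\frac{\theta_{(m)}}{[(\theta+N)_{(m)}]^2}\sum_{\mathbf z\in\mathcal X_m}\binom m{\mathbf z}\prod_i\frac{(\alpha_i+x_i)_{(z_i)}(\alpha_i+y_i)_{(z_i)}}{(\alpha_i)_{(z_i)}}.$$

PROOF. Take $\nu_{\mathbf x}$ to be the law of $\mathbf Z_m$. By (2.1), the left side of (3.6) is $\xi_m$. By (3.4), $\lambda_k=m_{[k]}/(\theta+N)_{(k)}$. Hence, for $0\le m\le n$,

$$A_m=\sum_{k=0}^n\frac{m_{[k]}}{(\theta+m)_{(k)}}H_k,\tag{3.8}$$

with $A_m=\xi_m$ and $H_k=h_kN_{[k]}/(\theta+N)_{(k)}$. The added terms $k>m$ vanish.

Multiply (3.8) by $(\theta+m)_{(n-1)}$ and take the $n$th forward difference $\Delta^n$ in $m$ at $0$. Each term with $k<n$ becomes a polynomial in $m$ of degree at most $n-1$, which $\Delta^n$ annihilates. The term $k=n$ is zero for $m<n$ and equals $n!H_n/(\theta+2n-1)$ at $m=n$. Thus

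$$H_n=\frac{\theta+2n-1}{n!}\,\Delta^n\bigl[(\theta+m)_{(n-1)}A_m\bigr]_{m=0},\tag{3.9}$$

which is (3.7). □

## 4. Applications.

4.1. *Sequential Pólya urn models.* Fix $N\ge1$ and $0\le s\le N$.

DEFINITION 4.1. The three chains of [9] move on $\mathcal X_N$ as follows.

- The *level chain* makes $s$ Pólya draws and then removes $s$ balls chosen uniformly from the $N$ balls present before the draws.
- The *down-up chain* makes $s$ deletions followed by $s$ Pólya draws.
- The *up-down chain* makes $s$ Pólya draws followed by $s$ deletions.

THEOREM 4.2 ([9], Lemma 4.4 and Theorem 4.5). *Each of the three chains is reversible with respect to $\pi_N$. For $0\le n\le N$, the $\binom{d+n-2}{n}$ Hahn polynomials $Q_{\mathbf n}$ with $|\mathbf n|=n$ are eigenfunctions with a common eigenvalue $\beta_n$. Together they form an orthogonal basis of $l^2(\pi_N)$. Moreover:*

1. *For the level chain,*
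$$\beta_n=\sum_{k=0}^n\binom nk\frac{(N-s)_{[n-k]}\,s_{[k]}}{N_{[n-k]}(N+\theta)_{(k)}}.$$

2. *For the down-up chain,*
$$\beta_n=\frac{(N-s)_{[n]}}{N_{[n]}}\cdot\frac{(N+\theta)_{(n)}}{(N-s+\theta)_{(n)}}.$$

3. *For the up-down chain,*
$$\beta_n=\frac{(N+s+\theta)_{(n)}}{(N+\theta)_{(n)}}\cdot\frac{N_{[n]}}{(N+s)_{[n]}}.$$

4. *For each chain, every $\mathbf x\in\mathcal X_N$ and every $l\ge0$,*
$$\chi^2_{\mathbf x}(l)=\sum_{n=1}^N\beta_n^{2l}h_n(\mathbf x,\mathbf x),$$
*with $h_n$ given by (3.7).*

Multiplicities add when two of the $\beta_n$ coincide.

PROOF. By Proposition 3.1, Lemma 3.2 applies to $q_{\mathbf n}$. The level chain sends $\mathbf x$ to $\mathbf Y_{N-s}+\mathbf Z_s$, so part 1 is (3.3). Parts 2 and 3 follow by applying the first formula of (3.4) and formula (3.2) in succession, in the two possible orders.

The transition operator is thus diagonal in the orthogonal basis of Lemma 3.3. It is therefore self-adjoint, which is reversibility. Part 4 is (3.6) with $m=N$, $\mathbf y=\mathbf x$, $\nu_{\mathbf x}=K^l(\mathbf x,\cdot)$ and $\lambda_k=\beta_k^l$. □

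4.2. *Convergence rate from a single color.* One statement covers all three chains. We exclude $s=0$, where nothing moves, and the down-up chain with $s=N$, which is stationary after one step. In every other case $0<\beta_1<1$.

PROPOSITION 4.3. *Put $\rho=(\theta-\alpha_i)/\alpha_i$ and $C=3(2\vee\theta)N/(N+\theta)$. For any $c>0$,*

$$\begin{aligned}
\chi^2_{N\mathbf e_i}(l)&\le e^{-c}&&\text{for } l\ge\frac{\log[C(\rho\vee1)]+c}{-2\log\beta_1},\\
\chi^2_{N\mathbf e_i}(l)&\ge\tfrac16e^{c}&&\text{for } l\le\frac{\log(C\rho)-c}{-2\log\beta_1}.
\end{aligned}$$

PROOF. Write $h_n=h_n(N\mathbf e_i,N\mathbf e_i)$. Apply (3.6) with $\nu_{\mathbf x}$ the law of $\mathbf Y_m$ and $\mathbf x=\mathbf y=N\mathbf e_i$. Here $\mathbf Y_m=m\mathbf e_i$, so (3.4) gives (3.8) with

$$A_m=\frac1{\pi_m(m\mathbf e_i)}=\frac{\theta_{(m)}}{(\alpha_i)_{(m)}},\qquad H_k=\frac{(\theta+N)_{(k)}}{N_{[k]}}h_k.$$

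We have $(\theta+m)_{(n-1)}\theta_{(m)}=\theta_{(n-1)}\gamma_{(m)}$ with $\gamma=\theta+n-1$. Also,

$$\Delta\frac{\gamma_{(m)}}{a_{(m)}}=\frac{\gamma-a}{a}\cdot\frac{\gamma_{(m)}}{(a+1)_{(m)}}.$$

Using this $n$ times in (3.9) gives

$$h_n=\frac{N_{[n]}}{(N+\theta)_{(n)}}\cdot\frac{(\theta+2n-1)\,\theta_{(n-1)}(\theta-\alpha_i)_{(n)}}{n!\,(\alpha_i)_{(n)}}.$$

We estimate these terms by their ratios, as in [9]. First, $h_1=\rho N(\theta+1)/(N+\theta)$ lies between $C\rho/6$ and $C\rho/2$. Next, for $1\le n<N$,

$$\frac{h_{n+1}}{h_n}=\frac{N-n}{N+\theta+n}\cdot\frac{\theta+2n+1}{\theta+2n-1}\cdot\frac{\theta+n-1}{n+1}\cdot\frac{\theta-\alpha_i+n}{\alpha_i+n}\le\frac{N}{N+\theta}\cdot3\cdot\frac{2\vee\theta}2\cdot(\rho\vee1).$$

Hence $h_n\le[C(\rho\vee1)/2]^n$.

We also have $0\le\beta_n\le\beta_1^n$. Indeed, each of the ratios

$$\frac{(N-s)_{[k]}}{N_{[k]}},\quad\frac{s_{[k]}}{(N+\theta)_{(k)}},\quad\frac{(N+\theta)_{(k)}}{(N-s+\theta)_{(k)}},\quad\frac{(N+s+\theta)_{(k)}}{(N+\theta)_{(k)}},\quad\frac{N_{[k]}}{(N+s)_{[k]}}$$

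is nonnegative for $k\le N$ and, factor by factor, is at most the $k$th power of its value at $k=1$. This settles the down-up and up-down chains, and the binomial theorem then settles the level chain.

Part 4 of Theorem 4.2 now gives

$$\tfrac16C\rho\,\beta_1^{2l}\le\chi^2_{N\mathbf e_i}(l)\le\sum_{n=1}^N\bigl[\tfrac12C(\rho\vee1)\beta_1^{2l}\bigr]^n.$$

In the first range of $l$, the bracket is at most $e^{-c}/2$, so the sum is at most $e^{-c}$. In the second range, the left side is at least $e^c/6$. □

In the following examples, $\mathbf p$ is a positive probability vector and $0<\mu<1$.

4.2.1. *The Moran process.* A uniformly chosen individual dies. Independently, its replacement has type $i$ with probability $(1-\mu)x_i/N+\mu p_i$. With $\alpha_i=N\mu p_i/(1-\mu)$, this probability is $(\alpha_i+x_i)/(\theta+N)$. So this is the level chain with $s=1$, and

$$\beta_n=1-\frac{n(n+\theta-1)}{N(N+\theta)}.$$

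Theorem 4.2 and Proposition 4.3 give Proposition 4.7 of [9].

4.2.2. *Hubbell's local community process.* Here $N\ge2$, and the parent is chosen among the $N-1$ survivors. With $\alpha_i=(N-1)\mu p_i/(1-\mu)$, this is the down-up chain with $s=1$, and

$$\beta_n=1-\frac{n(n+\theta-1)}{N(N+\theta-1)}.$$

We obtain Proposition 4.10 of [9].

4.2.3. *The Dirichlet-multinomial Gibbs sampler.* The $\mathbf x$-chain draws a probability vector from the Dirichlet law with parameter $\boldsymbol\alpha+\mathbf x$ and then takes a multinomial sample of size $N$. That sample has the law of $\mathbf Z_N$. So this is the level chain with $s=N$, and

$$\beta_n=\frac{N_{[n]}}{(N+\theta)_{(n)}}.$$

Since $C=3(2\vee\theta)\beta_1$, the thresholds of Proposition 4.3 are those of Proposition 4.12 of [9].

**5. Discussion.** The simplification comes from letting the size of the urn vary. At a fixed size, the three chains have complicated transition probabilities, and the orthogonality relation and the kernel formula look like separate facts about special functions. Across sizes there are only two moves, and $q_{\mathbf n}$ is multiplied by a constant under each. The only summation formulas we needed were the binomial theorem and Vandermonde's identity. In particular, the individual norms of the Hahn polynomials never had to be evaluated.

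We have treated the Pólya urn theorem of [9] and its three applications. The Bernoulli–Laplace, Ehrenfest and normal autoregressive examples of that paper are separate results and are not considered here.
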